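\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Problem}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}
\title{Periodic points and conjugacy of topological lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The topological lens of a measure preserving automorphism $T$ is the
action of $T\times T$ on the space of self-couplings. Glasner,
Lema\'nczyk and Weiss proved that the lens of a $K$-system is a
$P$-system. They asked for an example of zero entropy, and suggested that
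all Bernoulli systems have conjugate lenses. We prove the following.
(i) In positive entropy the lens is a $P$-system iff $T$ is $K$, and then
the centralizers of the powers of $T$ already have dense union.
(ii) There is a mixing $T$ of zero entropy whose lens is a $P$-system.
(iii) The lens of every Bernoulli system is conjugate to the shift over
the Hilbert cube, and $T$ is $K$ iff its lens is the closure of an
increasing union of copies of this shift.
(iv) The systems whose lens is this shift form a class strictly between
the Bernoulli and the $K$-systems.
\end{abstract}

\tableofcontents

\section*{Introduction}

One way of comparing ergodic theory with topological dynamics is to attach
a canonical compact system to a measure preserving one, and to ask how
much it remembers. Glasner, Lema\'nczyk and Weiss \cite{GLW} attach to
$(X,\mathcal B,\mu,T)$ its {\em topological lens}: the compact convex set
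$C_2(\mu)$ of measures on $X\times X$ whose two marginals are $\mu$, with
the homeomorphism $\wt T=(T\times T)_*$. They show that the lens detects
weak mixing, rigidity and positive entropy. They also show that the lens
of a $K$-system is a {\em $P$-system}, that is, transitive with dense
periodic points, and that for Bernoulli $T$ the automorphisms commuting
with a power of $T$ are dense \cite[Theorem 5]{GLW}.

Two questions are left open there. Can the lens be a $P$-system when $T$
has zero entropy \cite[Problem 1]{GLW}? Can non-isomorphic systems have
conjugate lenses, and in particular do all Bernoulli systems
\cite[Section 2]{GLW}? We answer both affirmatively, and replace the
theorem on $K$-systems by a characterization. Write $Q=[-1,1]^{\mathbb N}$,
and call the shift on $Q^\Z$ the {\em Hilbert cube shift}. For ergodic $T$
our results are these.
\begin{itemize}
\item[(i)] If $h(T)>0$, the lens is a $P$-system iff $T$ is $K$, iff the
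automorphisms commuting with a power of $T$ are dense
(Theorem \ref{Tpos}).
\item[(ii)] There is a $T$ with zero entropy and countable Lebesgue
spectrum whose lens is a $P$-system (Theorem \ref{Tzero}).
\item[(iii)] The lens is conjugate to the Hilbert cube shift iff it has
the specification property. This holds for every Bernoulli system,
whatever its entropy (Theorem \ref{Tbern}).
\item[(iv)] $T$ is $K$ iff its lens is the closure of an increasing union
of Hilbert cube shifts, iff the lens has uniformly positive entropy
(Theorem \ref{TK}).
\item[(v)] Some non-Bernoulli system has the Hilbert cube shift as its
lens, and some $K$-system does not (Theorem \ref{Tex}).
\end{itemize}
Thus the lens detects the $K$ property, but no topological invariant of
the lens detects the Bernoulli property.

There is a parallel theory for the space of all probability measures on a
topological system. It treats specification \cite{BS}, zero entropy
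\cite{GW}, uniformly positive entropy \cite{BDV} and mean dimension
\cite{BuS}. Our main outside tool is Austin's weak Pinsker theorem
\cite{Au}. The example in (ii) combines periodic approximation in the
manner of Anosov and Katok \cite{AK} with pairwise independence, which
Flaminio \cite{Fl} showed to be compatible with mixing and zero entropy.
For (iii) we need an equivariant form of Keller's theorem \cite{Ke} that
infinite-dimensional compact convex subsets of Hilbert space are Hilbert
cubes. It is proved in Section \ref{Saff}, whose last step is the inverse
limit argument of Brown \cite{Br}. The example in (v) is built by
hierarchical random coding, in the tradition of Ornstein's non-Bernoulli
$K$-automorphism \cite{Or}.

\section{The space of couplings}

Throughout, $(X,\mathcal B,\mu)$ is a non-atomic standard probability
space. The topology of $C_2(\mu)$ is generated by the functions
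$\xi\mapsto\xi(A\times B)$. Identified with their graphs, the elements of
$\Aut(\mu)$ form a dense subset, on which this is the weak topology. The
periodic points of $\wt T$ are the self-joinings of the powers of $T$.
Among them is
$$C^\infty(T)=\{S\in\Aut(\mu):ST^n=T^nS\text{ for some }n\ge1\}.$$
We use three facts from \cite{GLW}, numbered as in the arXiv version.
\begin{itemize}
\item[(L1)] The lens of a factor of $T$ is a retract of the lens of $T$,
by continuous affine equivariant maps (Lemma 2 and Section 2).
\item[(L2)] If $T$ is weakly mixing, $\wt T$ is transitive. If $T$ is
ergodic and $h(T)=0$, then $h_{top}(\wt T)=0$ (Theorems 4 and 7).
\item[(L3)] For every non-empty open $U\subset C_2(\mu)$ there are a
partition $\{A_1,\dots,A_d\}$ into sets of equal measure, a permutation
$\tau$ and $\vep>0$ such that $U$ contains all $\xi$ with
$\xi(\bigcup_iA_i\times A_{\tau(i)})>1-\vep$ (from Proposition 3).
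\end{itemize}
The Pinsker algebra $\Pi$ is the largest factor of zero entropy. It is the
same for all $T^n$, $n\geq1$, and $T$ is $K$ iff $\Pi$ is trivial. By
Sinai's theorem an ergodic system of positive entropy has a non-trivial
Bernoulli factor. For these facts see \cite{Gl}. Austin's theorem
\cite{Au} states that for every $\vep>0$ an ergodic automorphism is
isomorphic to $Z\times B$, with $h(Z)<\vep$ and $B$ a Bernoulli shift.

A compact metric system $(M,S)$ has {\em specification} if for every
$\vep>0$ there is $N$ with the following property. For any intervals
$I_j\subset\Z$ at mutual distance at least $N$, and any points $\xi_j$,
some $\xi$ satisfies $d(S^n\xi,S^n\xi_j)\le\vep$ for all $j$ and all
$n\in I_j$. We call $(M,S)$ {\em affine} if $M$ is a convex subset of a
locally convex space and $S$ is an affine homeomorphism.

\begin{Lemma}\label{Lspec}
For an affine system, specification is equivalent to each of the following
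conditions, required for all continuous affine $F:M\to\R^d$ and $\vep>0$.

{\rm(a)} There are $D$ and $I\subset[0,D)$, $|I|\ge(1-\vep)D$, such that
for every sequence $(\xi_j)_{j\in\Z}$ some $\xi$ satisfies
$|F(S^{jD+n}\xi)-F(S^n\xi_j)|\le\vep$ for $j\in\Z$, $n\in I$.

{\rm(b)} There is $D$ such that for every sequence $(\xi_k)_{k\in\Z}$ some
$\xi$ satisfies
$$\Big|F(S^n\xi)-\frac1D\sum_{k=n-D+1}^nF(S^n\xi_k)\Big|\le\vep
\qquad(n\in\Z).$$
\end{Lemma}

\begin{proof}
Specification clearly gives (a). Assume (a). For each residue $r$ mod $D$
find a point which follows $\xi_k$ on $k+I$ for all $k\equiv r$. The
average of these $D$ points satisfies (b) with error
$\vep(1+2\max|F|)$. Finally assume (b). Given intervals $I_j$ at distance
at least $D$, let the $k$-th point in (b) be the point attached to $I_j$
whenever $[k,k+D)$ meets $I_j$. This gives specification, because the maps
$F$ generate the uniform structure of $M$.
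\end{proof}

\section{Periodic points of the lens}

\subsection{Positive entropy and $P$-systems}\label{Spos}

Let $T$ be a $K$-automorphism. Repeated use of Austin's theorem gives
factors $\cz_1\supset\cz_2\supset\cdots$ with entropies tending to zero,
each having an independent non-trivial Bernoulli complement. The factor
$\bigcap\cz_k$ has zero entropy, so it is trivial. Put
$$\cd_k=\{\xi\in C_2(\mu):\xi(A\times A)=\mu(A)\text{ for all }A\in\cz_k\}.$$
These are increasing affine subsystems of the lens.

\begin{Lemma}\label{Ldense}
The set $C^\infty(T)\cap\bigcup_k\cd_k$ is dense in $C_2(\mu)$.
\end{Lemma}

\begin{proof}
Take $A_1,\dots,A_d$ and $\tau$ as in (L3), and $\delta>0$. By the reverse
martingale theorem we can fix $k$ with
$\|E(1_{A_i}|\cz_k)-1/d\|_1<\delta$ for all $i$. Write points as $(z,b)$,
where $z$ is the coordinate in the factor $Z$ given by $\cz_k$ and
$b=(b_n)$ is an i.i.d.\ sequence independent of $z$.

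Let $\mathcal E_n$ consist of the sets invariant under permutations of
$b_{-n},\dots,b_n$. By the Hewitt--Savage law,
$E(\cdot|\mathcal E_n)\to E(\cdot|\cz_k)$ strongly. So for large $n$ there
is a partition $\{A_i'\}$, depending only on $z$ and $b_{[-n,n]}$, with
$$\mu(A_i\triangle A_i')<\delta,\qquad
\|E(1_{A'_i}|\mathcal E_n)-1/d\|_1<3\delta.$$
Fix $z$, and let $O$ be the finite set of rearrangements of a word
$b_{[-n,n]}$. Choose, measurably in $z$ and $O$, a permutation of $O$
which for each $i$ sends $\min(|O\cap A_i'|,|O\cap A'_{\tau(i)}|)$ points
of $A_i'$ into $A'_{\tau(i)}$. The conditional measure on $O$ is uniform,
so these permutations form a measure preserving map $s_z$ of the space of
words.

Put $L=2n+1$. Let $S$ fix $z$ and apply $s_{Z^{jL}z}$ to
$b_{[jL-n,jL+n]}$ for every $j\in\Z$. Then $S\in\cd_k$, $ST^L=T^LS$, and
$\mu(A'_i\setminus S^{-1}A'_{\tau(i)})<6\delta$. Hence
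$\mu(A_i\setminus S^{-1}A_{\tau(i)})<8\delta$, and (L3) applies.
\end{proof}

\begin{Th}\label{Tpos}
For ergodic $T$ of positive entropy the following are equivalent.\\
(i) $T$ is a $K$-automorphism.\\
(ii) $C^\infty(T)$ is dense in $\Aut(\mu)$.\\
(iii) The periodic points of $\wt T$ are dense.\\
(iv) The lens is a $P$-system.
\end{Th}

\begin{proof}
By Lemma \ref{Ldense} and (L2), (i) implies (ii) and (iv). Each of these
implies (iii).

Suppose that $T$ is not $K$, so that $\Pi$ is neither trivial nor all of
$\mathcal B$. Choose non-zero real functions $f,g$, bounded by $1$, with
$f\in L^2(\Pi)$ of mean zero and $g\perp L^2(\Pi)$. The coupling
$(1+f\ot g)\,\mu\ot\mu$ gives $f\ot g$ a positive integral. To refute
(iii) it is enough to show that every periodic $\xi$ gives it integral
zero.

This is the standard quasi-factor argument (compare \cite{GW}). Let $\xi$
be a self-joining of $T^n$. Take $y,x_1,x_2,\dots$ with each $(x_i,y)$ of
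law $\xi$ and with the $x_i$ conditionally independent given $y$. This is
again a self-joining of $T^n$. The function
$$u(y)=E_\xi(f(x)|y)=\lim_N\frac1N\sum_{i\le N}f(x_i)$$
is measurable with respect to the join of the Pinsker algebras of the
$x_i$, which has zero entropy. So $u\in L^2(\Pi)$, and
$\int f\ot g\,d\xi=\int ug\,d\mu=0$.
\end{proof}

\subsection{Zero entropy and $P$-systems}

\begin{Th}\label{Tzero}
There is an automorphism $T$ of zero entropy, with countable Lebesgue
spectrum, such that $C^\infty(T)$ is dense in $\Aut(\mu)$. In particular
$T$ is mixing, and its lens is a $P$-system of zero topological entropy.
\end{Th}

\begin{proof}
\step1 We define finite sets $\Omega_k$, with uniform measures, and
integers $L_k$, starting with $|\Omega_1|=2$ and $L_1=4$. Write $\Gamma_k$
for the symmetric group of $\Omega_k$.

Given $\Omega_k$ and $L_k$, take $r\ge2$. Let $V$ be the product of the
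fields with $q^r$ elements, where $q$ runs over the maximal prime powers
dividing $|\Omega_k|$. Then $|V|=|\Omega_k|^r$, so there is a map
$c:V\to\Omega_k$ with fibres of equal size. Let $g\in V$ have as
components generators of the multiplicative groups. Then $g^j-1$ is a unit
for $1\le j\le2^r-2$. Put
$$\Omega_{k+1}=\Gamma_k\times V\times V\times\{0,\dots,L_k-1\},\qquad
L_{k+1}=(2^r-2)L_k,$$
$$\pi_k(\gamma,u,v,i)=\gamma(c(u+v))\in\Omega_k,$$
and define $R_k\in\Gamma_{k+1}$ by
$$R_k(\gamma,u,v,i)=\begin{cases}(\gamma,u,v,i+1),&i<L_k-1,\\
(\gamma,u,gv,0),&i=L_k-1.\end{cases}$$
Since $\log|\Omega_{k+1}|$ is linear in $r$, we can choose $r$ so that
\begin{equation}\label{ent}
\log|\Omega_{k+1}|\le L_{k+1}/k.
\end{equation}

Embed $\Gamma_k$ in $\Gamma_{k+1}$ by left multiplication on the first
coordinate. Then $\pi_k$ is measure preserving and $\Gamma_k$-equivariant,
and $R_k$ commutes with $\Gamma_k$. Also $\pi_kR_k=\pi_k$ outside a set of
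measure $1/L_k$. Finally,
\begin{equation}\label{ind}
\pi_k\text{ and }\pi_kR_k^n\text{ are independent for }L_k\le n\le L_{k+1}.
\end{equation}
Indeed, given $\gamma$ and $i$, the map $R_k^n$ multiplies $v$ by some
$g^j$ with $1\le j\le2^r-2$, and $(u+v,u+g^jv)$ is uniform on $V\times V$.

\step2 Let $(X,\mu)$ be the inverse limit of the $\Omega_k$, and let
$\alpha_k$ be the partition given by the $k$-th coordinate. The group
$\bigcup\Gamma_k$ acts on $X$. It realizes every permutation of the atoms
of every $\alpha_k$, so it is dense in $\Aut(\mu)$.

The $R_k$ commute with each other. Put $T_k=R_1\cdots R_{k-1}\in\Gamma_k$.
For $j\ge k$ the map $R_j$ changes the $k$-th coordinate on a set of
measure at most $1/L_j$, and $\sum_{j\ge k}1/L_j\le2/L_k$. Thus $T_k$ and
$T_k^{-1}$ converge, and $T=\lim T_k$ is an automorphism.

The automorphism $T_k^{-1}T=\lim_jR_k\cdots R_j$ commutes with $\Gamma_k$,
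and in particular with $T_k$. For $n=|\Gamma_k|$ we get
$T^n=(T_k^{-1}T)^n$, so $T^n$ commutes with $\Gamma_k$. Hence
$C^\infty(T)$ is dense.

\step3 The $k$-th coordinates of $Tx$ and $T_kx$ agree outside a set of
measure $2/L_k$. With $H$ the binary entropy function, Fano's inequality
gives
$$h(T,\alpha_k)\le H(2/L_k)+(2/L_k)\log|\Omega_k|.$$
This tends to $0$ by (\ref{ent}), so $h(T)=0$.

\step4 Let $H_j$ be the space of $\alpha_j$-measurable functions of mean
zero, an irreducible representation of $\Gamma_j$. The compression of the
Koopman operator $U_{R_j}^n$ to $H_j$ commutes with $\Gamma_j$, so it is a
scalar $\kappa_j(n)$. For $f,f'\in H_k$ and $j\geq k$ we have
$U_{T_j}^nf\in H_j$, whence
$\langle U_{T_{j+1}}^nf,f'\rangle=\kappa_j(n)\langle U_{T_j}^nf,f'\rangle$.
Therefore
$$\langle U_T^nf,f'\rangle=\Big(\prod_{j\ge k}\kappa_j(n)\Big)
\langle U_{T_k}^nf,f'\rangle.$$
By (\ref{ind}) the product vanishes whenever $|n|\ge L_k$.

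Take an orthonormal eigenbasis for $U_{T_k}$ on $H_k$. Its vectors
generate mutually orthogonal cyclic subspaces for $U_T$. The spectral
density of each is a non-zero trigonometric polynomial, hence is positive
almost everywhere. As the $H_k$ exhaust the functions of mean zero, the
spectrum is Lebesgue of infinite multiplicity. The assertions about the
lens follow from (L2).
\end{proof}

\section{Affine systems and the Hilbert cube shift}\label{Saff}

\subsection{Radial maps}

Let $E_d$ be the space of bounded sequences $(x_n)_{n\in\Z}$ in $\R^d$,
with the shift $\sigma$. With $|\cdot|$ the maximum norm, put
$$\|x\|=\sup_n|x_n|,\qquad\|x\|_w=\sup_n2^{-|n|}|x_n|.$$
{\em Balls} are closed $\|\cdot\|$-balls about $0$. They are compact for
$\|\cdot\|_w$, and {\em continuous} will mean $\|\cdot\|_w$-continuous on
each ball. {\em Homogeneous} means positively homogeneous of degree one.

For a real sequence $t$ write $e^tx=(e^{t_n}x_n)$, and call
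$\sup_n|t_{n+1}-t_n|$ the {\em slope} of $t$. A {\em radial map} of size
$s$ and slope $\theta$ is a continuous homogeneous equivariant bijection
$x\mapsto e^{t(x)}x$ of $E_d$, where $\|t(x)\|\le s$ and $t(x)$ has slope
at most $\theta$. By compactness its inverse is of the same kind.

For $p:E_d\to[0,\infty)$ let $p^*=\sup_np\circ\sigma^n$. Put
$\delta(\rho,\rho')=\sup_{x\ne0}|\log(\rho(x)/\rho'(x))|$. A {\em gauge}
is a function $\rho\ge c\|\cdot\|$, $c>0$, which is a $\delta$-limit of
functions $p^*$ with $p$ continuous and homogeneous. A gauge is
$\|\cdot\|$-continuous, and its composition with a radial map is a gauge.

\begin{Lemma}\label{Lstep}
Let $\rho,\rho'$ be gauges with $\delta(\rho,\rho')<\Delta$, and let
$\theta>0$. There is a radial map $h$ of size $\Delta/4$ and slope
$\theta$ with $\delta(\rho,\rho'\circ h)<0.9\,\Delta$.
\end{Lemma}

\begin{proof}
Approximate $\rho,\rho'$ within $\Delta/200$ by $p^*,q^*$ with
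$\delta(p^*,q^*)\le\Delta$. By uniform continuity on the unit ball and
approximation on a finite-dimensional sphere, we may take $p,q$ to be
Lipschitz functions of $x_{[-N,N]}$ which are positive when
$x_{[-N,N]}\neq0$. Replace them by $\max(p,e^{-\Delta}q)$ and
$\max(q,e^{-\Delta}p)$. This does not change $p^*,q^*$, and it gives
$|\log(p/q)|\le\Delta$. By the Lipschitz property there is an integer
$C\geq1$ such that, for $u$ of slope at most $s$,
\begin{equation}\label{loc}
e^{u_0-Cs}p(x)\le p(e^ux)\le e^{u_0+Cs}p(x),
\end{equation}
and likewise for $q$.

For a small $\gamma>0$ and $x\ne0$ put
$$a_n(x)=\log\sup_ke^{-\gamma|k-n|}p(\sigma^kx),\qquad
b_n(x)=\log\sup_ke^{-\gamma|k-n|}q(\sigma^kx).$$
Then $V(x)=(a(x)-b(x))/4$ has norm at most $\Delta/4$ and slope at most
$\gamma/2$. Write $\bar v_n=\frac1{4C}\sum_{i=0}^{4C-1}v_{n+i}$, and set
$$h(x)=e^{\overline{V(x)}}x,\qquad h(0)=0.$$
This map is continuous, homogeneous and equivariant.

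For $y\neq0$, the solutions of $h(x)=y$ correspond to the fixed points of
$v\mapsto V(e^{-\bar v}y)$ on $\ell^\infty(\Z)$. If $\|v-v'\|\le s$, then
$\bar v-\bar v'$ has norm at most $s$ and slope at most $s/(2C)$. By
(\ref{loc}) the corresponding $a$ and $b$ differ by at most $3s/2$. So
this map contracts by the factor $3/4$, and $h$ is bijective.

Fix $x\ne0$ and put $\alpha=\log p^*(x)$, $\beta=\log q^*(x)$. By
(\ref{loc}), $\log q^*(hx)$ is within $3C\gamma$ of
$$\beta'=\sup_n\big(\log q(\sigma^nx)+V_n(x)\big).$$
We have $\beta'\le\sup_n(\frac34b_n+\frac14a_n)\le\alpha+\frac34\Delta$.
If $\beta\ge\alpha-\Delta/2$, then
$\beta'\ge\beta-\Delta/4\ge\alpha-\frac34\Delta$. Otherwise take indices
$n$ along which $\log p(\sigma^nx)\to\alpha$. Along them
$\liminf V_n\ge(\alpha-\beta)/4\ge\Delta/8$, so
$\beta'\ge\alpha-\frac78\Delta$. Hence
$\delta(\rho,\rho'\circ h)\le\frac78\Delta+\Delta/100+3C\gamma$, and a
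small $\gamma$ completes the proof.
\end{proof}

\begin{Prop}\label{Prad}
If $\rho,\rho'$ are gauges and $\delta(\rho,\rho')<\Delta$, there is a
conjugacy $G:\{\rho'\le1\}\to\{\rho\le1\}$ of the form $G(x)=e^{t(x)}x$
with $\|t(x)\|\le3\Delta$.
\end{Prop}

\begin{proof}
Choose successively radial maps $h_k$, of size $0.9^{k-1}\Delta/4$ and
slope $\theta_k$, so that $H_k=h_1\circ\dots\circ h_k$ satisfies
$\delta(\rho,\rho'\circ H_k)<0.9^k\Delta$. The map $H_k$ is homogeneous,
equivariant, and uniformly continuous on balls. So there is $\tau_k>0$
such that
\begin{equation}\label{slow}
\|H_k(e^uy)-e^uH_k(y)\|\le\|y\|/k
\end{equation}
whenever $\|u\|\le3\Delta$ and $u$ has slope at most $\tau_k$. We choose
the later slopes so that $\sum_{j>k}\theta_j\le\tau_k$.

The sizes are summable. Hence $H_k^{-1}$ converges in norm, uniformly on
balls, to a continuous equivariant map $G$ of the required form, and
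$\rho\circ G=\rho'$. For any $y$, a limit point $x$ of the bounded
sequence $H_ky$ satisfies $Gx=y$. Finally $Gx=e^{u}H_k^{-1}x$, where
$\|u\|\le3\cdot0.9^k\Delta$ and $u$ has slope at most $\tau_k$. By
(\ref{slow}), $H_k(Gx)\to x$. So $G$ is injective.
\end{proof}

A {\em body} is a bounded, $\|\cdot\|_w$-compact, $\sigma$-invariant set
$A\ni0$ with the following property: for each $\la\in[0,1)$ there is
$\eta>0$ such that
\begin{equation}\label{body}
\text{if every }\sigma^nx\text{ is within }\eta\text{ of }\la A
\text{ in }\|\cdot\|_w,\text{ then }x\in A.
\end{equation}
A body is star-shaped and contains a ball. Its Minkowski functional
$\rho_A$ is a gauge, and $A=\{\rho_A\le1\}$. Indeed,
$$p(x)=\inf_y\big(\rho_A(y)+\|x-y\|_w/\eta\big)$$
is continuous and homogeneous. By (\ref{body}), $p^*(x)<\la$ implies
$x\in A$, so $\la\rho_A\le p^*\le\rho_A$.

\subsection{Adding one coordinate at a time}

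\begin{Prop}\label{Pkel}
Let $(M,S)$ be an affine system with specification. Suppose that the lens
of a non-trivial Bernoulli shift is a retract of $M$, by continuous affine
equivariant maps. Then $(M,S)$ is conjugate to the Hilbert cube shift.
\end{Prop}

\begin{proof}
Regard the Bernoulli lens as a subset of $M$. Take its product coupling,
which is a fixed point, as the origin.

\step1 We find continuous affine $F_1,F_2,\ldots:M\to[-1,1]$, vanishing at
$0$ and separating points, such that with
$$\pi_d(\xi)=\big((F_1,\dots,F_d)(S^n\xi)\big)_{n\in\Z}$$
each $M_d=\pi_d(M)\subset E_d$ contains a ball of positive radius.

Let $(\Omega,p)$ be the base of the Bernoulli shift. Take a non-zero
$f:\Omega\to[-1,1]$ of mean zero, and put $c=\|f\|_2^4$. For $k\geq1$ and
$a\in[-1,1]^\Z$, let $\eta_{k,a}$ be the coupling of $b,b'\in\Omega^\Z$ in
which the pairs $(b_{n+k},b'_n)$ are independent, with laws
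$(1+a_nf\ot f)\,p\ot p$. Extend
$G_k(\eta)=\int f(b_k)f(b'_0)\,d\eta$ to $M$ by the retraction. Then
$$S^n\eta_{k,a}=\eta_{k,\sigma^na},\qquad G_k(S^n\eta_{k,a})=ca_n.$$
Under $\eta_{k,a}$ the restrictions of $b$ and $b'$ to any interval of
length $k$ are independent. So $\eta_{k,a}\to0$ as $k\to\infty$, uniformly
in $a$.

Let $f_1,f_2,\dots$ be continuous affine functions bounded by $1/2$,
vanishing at $0$ and separating points, each listed infinitely often. We
take $F_d=f_d+2^{-d}G_k$ with $k=k(d)$. Such functions separate points.

Suppose that $M_{d-1}$ contains the ball of radius $r\le1$ (for $d=1$ take
$r=1$), and put $s=2^{-d}cr/4$. Choose $k$ so that
$F_1,\dots,F_{d-1},f_d$ are bounded by $s$ on all $\eta_{k,a}$. Let
$(x,y)\in E_{d-1}\times E_1$ have norm at most $s$. Multiplying a
$\pi_{d-1}$-preimage of $rx/s$ by $2s/r$, we get $\xi$ with
$\pi_d\xi=(2x,y')$ and $\|y'\|\le2s/r$. The sequence $a=2^d(2y-y')/c$ lies
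in $[-1,1]^\Z$, and $\pi_d((\xi+\eta_{k,a})/2)$ is within $s/2$ of $(x,y)$
in norm. Iterating on the error, we see that the ball of radius $s$ lies
in $M_d+\frac12M_d+\frac14M_d+\dots=2M_d$.

\step2 By Step 1 and Lemma \ref{Lspec}(b), for each $d$ and $\eta>0$ there
is $D$ such that
\begin{equation}\label{avg}
\Big(\frac1D\sum_{i=n-D+1}^nz^i_n\Big)_{n\in\Z}\in(1+\eta)M_d
\qquad\text{for all }z^i\in M_d.
\end{equation}
It follows that $M_d$ is a body. Indeed, suppose all shifts of $x$ are
close to $\la M_d$. Then on each window $[i,i+D)$ the sequence $x$ is
close to some $\la z^i$. So $x$ is close in norm to $\la(1+\eta)M_d$, and
it lies in $M_d$ if $\la(1+\eta)<1$ and the errors are small enough.

Next, for every $\eta>0$ there is a continuous homogeneous equivariant map
$s:E_d\to E_1$ with
\begin{equation}\label{sec}
(x,s(x))\in(1+\eta)^2M_{d+1}\qquad(x\in M_d).
\end{equation}
To see this, take $D$ from (\ref{avg}) for $M_{d+1}$. Let $C$ and $C'$ be
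the restrictions of $M_d$ and $M_{d+1}$ to $[0,D)$. They are
finite-dimensional compact convex neighbourhoods of $0$, and $C'$ projects
onto $C$. A partition of unity gives a continuous $g:\partial C\to\R^D$
with $(w,g(w))\in(1+\eta)C'$. Extend $g$ homogeneously and put
$$s(x)_n=\frac1D\sum_{i=n-D+1}^ng(x_{[i,i+D)})_{n-i}.$$
Then (\ref{sec}) follows from (\ref{avg}). For $d=0$ take $s=0$.

\step3 There are conjugacies from $M_{d+1}$ onto the body
$B=M_d\times[-1,1]^\Z$ which move the $E_d$-component arbitrarily little
in norm.

Take a large odd $k$, and $s$ as in (\ref{sec}) with $(1+\eta)^2=1+1/k$.
With roots taken coordinatewise, put
$$\psi(x,y)=\big(x,(y-s(x))^{1/k}\big),\qquad A=\psi(M_{d+1}).$$
The bijection $\psi$ and its inverse are continuous, equivariant and
bounded on balls. For $z=(x,y)\in M_{d+1}$ and $0\le\la<1$,
$$\psi^{-1}(\la\psi z)=\la^kz+(\la-\la^k)(x,s(x))\in\la'M_{d+1},
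\qquad\la'=\la+\frac{\la-\la^k}k.$$
Here $\la'<1$, since $\la-\la^k\le(k-1)(1-\la)$. As $M_{d+1}$ is a body
and $\psi^{-1}$ is uniformly continuous on balls, $A$ is a body.

We have $\|y-s(x)\|\le3$ on $M_{d+1}$, so $A\subset3^{1/k}B$. Conversely,
fix $\la<1$. For $(x,w)\in B$,
$$\psi^{-1}(\la x,\la w)=\la(x,s(x))+(0,\la^kw^k).$$
This lies in $M_{d+1}$ for all large $k$, uniformly on $B$, because
$M_{d+1}$ contains a ball. So $\la B\subset A$ for large $k$, and
$\delta(\rho_A,\rho_B)\to0$ as $k\to\infty$. Compose $\psi$ with the
conjugacy $A\to B$ of Proposition \ref{Prad}.

\step4 By Step 3 and induction there are conjugacies
$g_d:M_d\to([-1,1]^d)^\Z$ such that the $E_d$-component of
$g_{d+1}\pi_{d+1}$ is within $\vep_d$ of $g_d\pi_d$ in norm. The number
$\vep_d>0$ may be prescribed after $g_d$ is chosen. We arrange that
$\sum_{j\ge d}\vep_j<1/d$, and that
$$\|x-x'\|_w\ge1/d\quad\Longrightarrow\quad
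\|g_dx-g_dx'\|_w>2\sum_{j\ge d}\vep_j\qquad(x,x'\in M_d).$$
Then $g_d\pi_d$ converges uniformly in each coordinate to a continuous
equivariant map $g:M\to Q^\Z$. By the first requirement its image is
dense, hence is all of $Q^\Z$. By the second, $g$ is injective.
\end{proof}

\section{Lenses which are Hilbert cube shifts}

\subsection{The lens of a Bernoulli system}

\begin{Lemma}\label{Lrel}
Let $T=Z\times B$ with $B$ a non-trivial Bernoulli shift. The subsystem
$\cd$ of couplings which are diagonal on $Z$ is conjugate to the Hilbert
cube shift.
\end{Lemma}

\begin{proof}
An element of $\cd$ is a measurable family $(\eta_z)$ of self-couplings of
the Bernoulli measure. The lens of $B$ is an affine retract of $\cd$,
through constant families and integration over $z$.

Fix $r$, points $(\eta^j_z)\in\cd$, and intervals $I_j$ at distance
greater than $2r$. Given $z$, let the restrictions of $(b,b')$ to the
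$r$-neighbourhoods of the $I_j$ be independent, with laws given by
$\eta_z^j$. At the remaining sites let $b_n=b'_n$ be fresh independent
symbols. This defines an element of $\cd$. At each time $n\in I_j$ it
agrees with $(\eta^j_z)$ on all sets depending on $z$ and the symbols in
$[n-r,n+r]$. Since $r$ is arbitrary, $\cd$ has specification, and
Proposition \ref{Pkel} applies.
\end{proof}

\begin{Th}\label{Tbern}
The lens of an ergodic $T$ is conjugate to the Hilbert cube shift iff it
has specification. This is so for every Bernoulli $T$, of finite or
infinite entropy. In particular all Bernoulli systems have conjugate
lenses.
\end{Th}

\begin{proof}
The Hilbert cube shift has specification. Conversely, a lens with
specification has positive entropy, so $h(T)>0$ by (L2). By Sinai's
theorem and (L1), Proposition \ref{Pkel} applies. The Bernoulli case is
Lemma \ref{Lrel} with $Z$ trivial.
\end{proof}

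Every compact metric system embeds in $Q^\Z$. So (L1), (L2) and Sinai's
theorem give the following.

\begin{Cor}
An ergodic $T$ has positive entropy iff the Hilbert cube shift is an
equivariant retract of its lens, iff every compact metric system embeds in
its lens.
\end{Cor}

\subsection{The lens of a $K$-system}

A system has {\em uniformly positive entropy} if every cover by two
non-dense open sets has positive entropy. Such a system has no non-trivial
factor of zero entropy \cite{Bl}.

\begin{Th}\label{TK}
For ergodic $T$ the following are equivalent.\\
(i) $T$ is a $K$-automorphism.\\
(ii) The lens is the closure of an increasing sequence of subsystems, each
conjugate to the Hilbert cube shift.\\
(iii) The lens has uniformly positive entropy.\\
(iv) The lens has no non-trivial factor of zero entropy.
\end{Th}

\begin{proof}
(i)$\Rightarrow$(ii) Take the subsystems $\cd_k$ of Section \ref{Spos},
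and use Lemmas \ref{Ldense} and \ref{Lrel}.

(ii)$\Rightarrow$(iii) A cover by two non-dense open sets restricts to
such a cover of one of the subsystems. There it has positive entropy, by
specification.

(iii)$\Rightarrow$(iv) was just recalled.

(iv)$\Rightarrow$(i) By (L1) and (L2) the lens of the Pinsker factor is a
factor of zero entropy, so it is a point. Thus the diagonal and product
couplings agree on $\Pi$, and $\Pi$ is trivial.
\end{proof}

\section{Between the Bernoulli and the $K$ property}

It is natural to ask whether the Hilbert cube shift characterizes the
Bernoulli systems, or else is the lens of every $K$-system. One example
refutes both.

\begin{Th}\label{Tex}
There is an ergodic $T$ whose lens is conjugate to the Hilbert cube shift,
while the lens of $T\times T$ is not. Consequently $T$ is not Bernoulli,
and $T\times T$ is a $K$-system whose lens is not a Bernoulli lens.
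\end{Th}

The second sentence follows from the first. By Theorem \ref{TK}, $T$ is
$K$, hence so is $T\times T$. If $T$ were Bernoulli, $T\times T$ would be
Bernoulli too, contrary to Theorem \ref{Tbern}.

\subsection{The construction}

For $m\ge0$ let $\vep_m=2^{-m}/100$, and let $A_m$ be an alphabet with
$2/\vep_m$ letters. At level $m$ we shall choose integers
$r_m,\ell_m,h_m$, with $h_m\geq\ell_m$ and $D_m=h_m^3$, a finite
probability space $(U_m,p_m)$, and a {\em codebook} $c_m$. The codebook
assigns to each $(a,u)\in A_{m+1}\times U_m$ a {\em codeword}, that is, a
map $c_m(a,u):\{0,1,\dots\}\to A_m$ which is constant on each interval
$[i\ell_m,(i+1)\ell_m)$.

The {\em noises} $\omega^m=(\omega^m_n)_{n\in\Z}$ are independent i.i.d.\
processes. With probability $h_m^{-2}$ the site $n$ is an {\em $m$-marker}
and $\omega^m_n$ is drawn from $p_m$. Otherwise $\omega_n^m$ is blank. The
sequences $x^m\in A_m^\Z$ obey the rule
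\begin{equation}\label{rule}
x^m_n=c_m(x^{m+1}_t,\omega^m_t)(n-t),\qquad
t\text{ the last $m$-marker with }t\le n.
\end{equation}
Set the levels $x^k$, $k\ge N$, equal to constants, and define the lower
ones by (\ref{rule}). Let $\mu$ be a weak limit point, as $N\to\infty$, of
the resulting laws of $(x^m,\omega^m)_{m\ge0}$, and let $T$ be the shift.
Then $\mu$ is stationary and satisfies (\ref{rule}), and
$(\omega^k)_{k\le m}$ is independent of $(x^k,\omega^k)_{k>m}$.

The distance to the last marker is geometrically distributed, so
$\mu(x^m_0\ne x^m_1)\le h_m^{-2}+1/\ell_m\le2/\ell_m$. This bound does not
depend on the later choices.

Suppose the levels below $m$ are chosen. Take $r_m\ge m$ so large that,
with probability at least $1-\vep_m$, all the markers used in computing
$(x^k_n)_{k<m,|n|\le m}$ from $x^m$ lie in $[-r_m,r_m]$. Take $\ell_m$ so
large that, with $D_{-1}=0$,
\begin{equation}\label{const}
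\mu\big(x^m\text{ is constant on }[-r_m-D_{m-1},r_m+D_{m-1}]\big)\ge1-\vep_m.
\end{equation}
Put
$$y^m_n=\big(x^m_n,(\omega^k_i)_{k<m,\,|i-n|\le r_m}\big),$$
which takes values in a finite set $Y_m$. By these choices, every
measurable set is approximated, as $m\to\infty$, by sets determined by
$y^m_0$.

We now fix $m$ and drop it from the notation. Let $\theta$ be a finitely
supported probability on codewords. Run level $m$ by drawing an
independent codeword from $\theta$ at each marker, and let $\nu_\theta$ be
the resulting law of $(y_n)_{0\le n<D}$. Setting $x^{m+1}\equiv a$
corresponds to
$$\theta_a=\sum_up(u)\delta_{c(a,u)}.$$

Let $\nu$ be a law on $Y^D$. A {\em profile} of $\nu$ is the sequence
$(\la_n)_{0\le n<D}$ of laws of $(y_n,y_n')$ under some self-coupling of
$\nu$. The profiles of $\nu$ form a compact convex set, and we compare
them in the norm $\max_n\|\la_n\|_1$. Passing both coordinates of a
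coupling through a Markov kernel gives the following fact.
\begin{itemize}
\item[(P)] If $\nu,\tilde\nu$ can be coupled so that
$\Pr(y_n\ne\tilde y_n)\le\delta$ for each $n$, then each profile of $\nu$
is within $4\delta$ of a profile of $\tilde\nu$.
\end{itemize}

\begin{Lemma}\label{Lcode}
For all large $h$ there are $(U,p)$, with $\max p\le1/h$, and a codebook
with the following properties.

{\rm(a)} If $(a,u)\ne(a',u')$, any segments of length $h$ of $c(a,u)$ and
$c(a',u')$, starting anywhere in $[0,D]$, agree in at most $\vep h$
places.

{\rm(b)} For every probability vector $\pi$ on $A_{m+1}$ and every
$b\in A_{m+1}$, each profile of $\sum_a\pi_a\nu_{\theta_a}$ is within
$\vep$ of a profile of $\nu_{\theta_b}$.
\end{Lemma}

\begin{proof}
Put $q=|A_{m+1}|$ and $N=h^7$, and fix an integer $J\ge16/\vep$. Let $U$
be the disjoint union of sets $U^1,\dots,U^J$ with $|U^j|=Nq^j$. Let $p$
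spread mass $1/J$ uniformly on each $U^j$. Choose the values of all
codewords on all intervals $[i\ell,(i+1)\ell)$ independently and uniformly
in $A_m$.

We use the bounded differences inequality \cite{Mc}. If changing the
$i$-th of several independent variables changes a function of them by at
most $c_i$, then the function exceeds its mean by $t$ with probability at
most $\exp(-2t^2/\sum c_i^2)$.

In (a) the number of agreements has mean $\vep h/2$. It depends on at most
$2h$ letters, each affecting at most $\ell$ places. So it exceeds $\vep h$
with probability at most $\exp(-\vep^2h/4\ell^2)$. The number of pairs of
segments is polynomial in $h$. Thus (a) holds with probability tending to
$1$.

For (b), consider sequences $\phi=(\phi_n)_{0\le n<D}$ of real functions
on $Y\times Y$ with $\sum_n\max|\phi_n|\le1$. Let $W_\phi(\nu)$ be the
maximum of $\sum_n\int\phi_n\,d\la_n$ over the profiles of $\nu$. It is
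concave in $\nu$, since a mixture of self-couplings is a self-coupling of
the mixture. By duality, (b) says that
$$\Xi(\phi,\pi,b):=W_\phi\Big(\sum_a\pi_a\nu_{\theta_a}\Big)
-W_\phi(\nu_{\theta_b})\le\vep\qquad\text{for all }\phi,\pi,b.$$

We first bound the mean of $\Xi$. Split each $U^j$, uniformly at random,
into $q$ equal parts $U^j_a$ indexed by $a\in A_{m+1}$. Let $p_a'$ spread
mass $1/J$ uniformly on each $U^j_a$, and put
$\theta'_a=\sum_up'_a(u)\delta_{c(b,u)}$.

At most $D$ codewords affect the window $[0,D)$. Compare $D$ independent
draws from $p'_a$, averaged over the splitting, with $D$ independent draws
from $p$. The labels $j$ have the same law in both cases. Given the
labels, both laws are uniform on the tuples without repetition, and a
repetition has probability at most $D^2/N=1/h$. So, for each codebook, the
average of $\sum_a\pi_a\nu_{\theta'_a}$ over the splittings is within
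$1/h$ of $\nu_{\theta_b}$ in total variation. By (P) and concavity,
$$\mathbb E\,W_\phi(\nu_{\theta_b})\ge
\mathbb E\,W_\phi\Big(\sum_a\pi_a\nu_{\theta'_a}\Big)-4/h.$$

For a fixed splitting the $\theta'_a$ are independent. Each is the average
of $J$ independent empirical measures, of sample sizes
$N,Nq,\dots,Nq^{J-1}$. The $\theta_a$ have the same description with sizes
$Nq,\dots,Nq^J$. So the two families can be realized together with
$\theta_a$ and $\theta'_a$ at total variation distance at most $1/J$ for
all $a$. By (P),
$$\mathbb E\,\Xi\le4/h+4/J\le\vep/2\qquad\text{for large }h.$$

By (P) again, changing the codeword $c(a,u)$ changes $\Xi$ by at most
$8p(u)$. Since $\sum_{a,u}p(u)^2\le q/N$, we get
$\Pr(\Xi>3\vep/4)\le\exp(-c_0h^7)$, with $c_0>0$ independent of $h$. The
function $\Xi$ is Lipschitz in $(\phi,\pi)$, with an absolute constant for
the norm $\sum_n\max|\phi_n|+\|\pi\|_1$. So it suffices to have
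$\Xi\le3\vep/4$ on a net with $\exp(O(D))=\exp(O(h^3))$ points. This
happens with probability tending to $1$.
\end{proof}

We complete level $m$ by using Lemma \ref{Lcode} with $h_m$ a power of $2$
that exceeds $h_{m-1}$, $\ell_m$, $r_m/\vep_m$ and $\vep_m^{-2}$. Then
each of the following events has probability at most $\vep_m$:
\begin{itemize}
\item a given interval of length $h_m$ contains an $m$-marker;
\item a given interval of length at least $\vep_mD_m$ contains none;
\item $x^{m+1}$ is not constant on a given translate of $[-D_m,D_m]$.
\end{itemize}
The last bound is (\ref{const}) at the next level.

\subsection{The two lenses}

\begin{proof}[Proof of Theorem \ref{Tex}]
\step1 The lens of $T$ has specification.

Fix $m$, and let $\xi_j\in C_2(\mu)$, $j\in\Z$. Let $\pi$ be the law of
$x_0^{m+1}$. With probability at least $1-2\vep$, the sequence $x^{m+1}$
is constant on $[-D,D]$ and $[-D,0]$ contains a marker. So the law of
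$(y_n)_{0\le n<D}$ is within $2\vep$ of $\sum_a\pi_a\nu_{\theta_a}$ in
total variation. By (P) and Lemma \ref{Lcode}(b), for every $a$ the
profile given by $\xi_j$ is within $9\vep$ of a profile of
$\nu_{\theta_a}$. With $x^{m+1}\equiv a$, the process $y$ is a function of
the noise $(\omega^k)_{k\le m}$. So this last profile is induced by a
self-coupling $\eta_{j,a}$ of that noise.

Define $\xi$ as follows. The two copies share all levels above $m$. Given
these levels, the pairs of noise strings on the blocks $[jD,(j+1)D)$ are
independent. On the $j$-th block their law is the translate of the
restriction of $\eta_{j,a}$ to $[0,D)$, where $a=x^{m+1}_{jD}$. In each
copy the noise has the correct law and is independent of the higher
levels. Thus (\ref{rule}) yields a coupling $\xi\in C_2(\mu)$.

Let $\vep D\le n<(1-\vep)D$, so that $[n-r,n+r]\subset[0,D)$. With
probability at least $1-3\vep$, the sequence $x^{m+1}$ is constant on the
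$j$-th block and both copies have a marker in $[jD,jD+n]$. In that case
the pair $(y_{jD+n},y'_{jD+n})$ is computed from $a$ and the noise of the
block exactly as under $\eta_{j,a}$. Hence the laws of $(y_0,y_0')$ under
$\wt T^{jD+n}\xi$ and $\wt T^n\xi_j$ are within $15\vep$ in $\ell^1$.
Letting $m\to\infty$ we obtain condition (a) of Lemma \ref{Lspec}.

If $A$ is a $T$-invariant set, then $\xi\mapsto\xi(A\times A)$ is
continuous and invariant, hence constant by specification. So
$\mu(A)=\mu(A)^2$, and $T$ is ergodic. By Theorem \ref{Tbern} its lens is
the Hilbert cube shift.

\step2 Agreement at a low level forces agreement at the higher ones.

For any coupling $(x,z)$ of $\mu$ and any interval $I$, let $s_k(I)$ be
the average over $n\in I$ of $\Pr(x^k_n=z^k_n)$. Take $I=[i,i+h_k)$. Call
a point {\em regular} if it has no $k$-marker in $I$, has one in
$[i-D_k,i)$, and its level $k+1$ is constant on $[i-D_k,i+D_k]$. This
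fails with probability at most $3\vep_k$.

If $x,z$ are regular and differ on $I$ at level $k+1$, then by Lemma
\ref{Lcode}(a) they agree at level $k$ on at most $\vep_kh_k$ sites of
$I$. So $s_k(I)\le s_{k+1}(I)+7\vep_k$. By subdivision this holds whenever
$h_k$ divides $|I|$. Therefore
\begin{equation}\label{up}
s_{m+1}(I)\ge s_0(I)-7/50\qquad\text{if }|I|=h_m.
\end{equation}
If $x,x'$ are independent, the values of $u$ at their last $k$-markers
before $I$ coincide with probability at most $1/h_k$. The same argument
then gives
\begin{equation}\label{apart}
\Pr(x^k_0=x'^{\,k}_0)\le8\vep_k.
\end{equation}

\step3 The lens of $T\times T$ is not the Hilbert cube shift.

In the Hilbert cube shift any two fixed points are the backward and
forward limits of one orbit. Suppose this were true in the lens of
$T\times T$, for the graphs of the identity and of the flip
$(x,x')\mapsto(x',x)$. We would get random points $x,x',z$ of law $\mu$,
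with $x$ and $x'$ independent, such that
$$\lim_{n\to-\infty}\Pr(z_n^0=x^0_n)=1,\qquad
\lim_{n\to+\infty}\Pr(z^0_n=x'^{\,0}_n)=1.$$
Apply (\ref{up}) to $(x,z)$ on $[-h_m,0)$ and to $(x',z)$ on $[0,h_m)$.
With probability tending to $1$, level $m+1$ of each of the three points
is constant on $[-h_m,h_m]$. Hence both $\Pr(z_0^{m+1}=x_0^{m+1})$ and
$\Pr(z_0^{m+1}=x'^{\,m+1}_0)$ have lower limit at least $43/50$. So
$$\liminf_m\Pr(x_0^{m+1}=x'^{\,m+1}_0)\ge36/50,$$
which contradicts (\ref{apart}).
\end{proof}

The class of systems whose lens is the Hilbert cube shift is thus not
closed under products. We have no description of it other than Theorem
\ref{Tbern}, and the following question remains open.

\begin{Problem}
Suppose that the lens of every finite Cartesian power of $T$ is conjugate
to the Hilbert cube shift. Must $T$ be Bernoulli?
\end{Problem}

\end{document}
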